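# The $Hb\bar b$ vertex beyond four loops: the $C_F^2n_f^{\,n-2}$ terms to all orders and the five-loop hard matching constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the color structure $C_F^2n_f^{\,n-2}$ of the massless Higgs-bottom form factor for every loop order $n$, exactly in the space-time dimension. The formula reproduces the known two-, three- and four-loop terms. At five loops we expand it through the finite part, compare its poles with infrared factorization, and extract the $C_F^2n_f^3$ term of the hard matching coefficient in soft-collinear effective theory.

## I. Introduction

The bottom Yukawa coupling is probed at the LHC in Higgs boson decays and in bottom quark fusion, for which the cross section is known at third order in QCD [1]. The virtual corrections to both processes are given by the $Hb\bar b$ form factor. Its finite remainder is the hard matching coefficient of soft-collinear effective theory (SCET).

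The three-loop form factor was obtained in ref. [2] and the four-loop $n_f^2$ and $n_f^3$ terms in ref. [3]. Chakraborty et al. [4] completed the four-loop calculation. The photon-quark, Higgs-gluon [5] and axial-vector [6] form factors have reached the same order. Beyond four loops, we are aware of finite parts only for the highest power of $n_f$, which follows from a one-loop diagram with a chain of quark bubbles [7–10].

For Wilson lines, the abelian terms with one power of $n_f$ less are also known to all orders [11,12]. There, the diagrams with two bubble chains exponentiate and need not be calculated. This simplification is absent for a massless quark. (Two-chain diagrams for the Adler function are studied in ref. [13].)

In this paper we evaluate all abelian two-chain vertex diagrams, including the non-planar one. This gives the $C_F^2n_f^{\,n-2}$ term at every loop order. The structure $C_FC_An_f^{\,n-2}$ and lower powers of $n_f$ are not covered.

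Section II contains the all-order formula and section III its five-loop expansion. Ultraviolet (UV) and infrared (IR) poles are treated in section IV and the matching coefficient in section V. Section VI concludes. The derivations, which were carried out without computer algebra, are given in two appendices.

## II. The $Hb\bar b$ form factor to all orders

We follow the conventions of ref. [4], with $d=4-2\epsilon$, $a_0=\alpha_s^0/(4\pi)$, $S_\epsilon=(4\pi)^\epsilon e^{-\gamma\epsilon}$ and
$$
\mathcal F_b=y_0\Big[1+\sum_{n\ge1}a_0^n\Big(\frac{\mu_0^2}{-q^2-i0}\Big)^{n\epsilon}S_\epsilon^nF_b^{(n)}\Big]. \tag{1}
$$
We set $b_0=-2n_f/3$ and $\eta=1-\epsilon$.

Consider the $n$-loop diagrams with $n-2$ closed quark loops. Those with a gluon self-interaction or a ghost loop are proportional to $C_A$. By Furry's theorem, so are those with a quark triangle. Two classes therefore contribute to $C_F^2$:

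1. One gluon is attached to the open quark line, and one of its quark loops carries an internal bubble chain.
2. Two bubble chains are attached to the open quark line.

Longitudinal parts of the propagators cancel by the abelian Ward identity. A gluon containing $j-1$ loops thus acts as $g^{\mu\nu}/(k^2)^{\eta+u}$ with $u=j\epsilon$.

### One gluon

The one-loop vertex with such a gluon is
$$
f(u)=-\frac{2\eta(1-u)}{u^2(\eta-u)}P_u,\qquad P_u=\frac{\Gamma(1-u)^2\Gamma(1+u)}{\Gamma(\eta-u)}. \tag{2}
$$
Each bubble contributes $b_0\delta/\epsilon$, where $\delta=3\eta P_\epsilon/[(1-2\epsilon)(3-2\epsilon)]$. The coefficient of $C_Fb_0^{n-1}$ in $F_b^{(n)}$ is therefore $f_n=e^{n\gamma\epsilon}(\delta/\epsilon)^{n-1}f(n\epsilon)$.

The $j$-loop polarization with one internal chain is $C_F(b_0\delta/\epsilon)^{j-1}P_\epsilon\Phi_j/j$. It is known from refs. [7,8], and eq. (4.3) of ref. [12] gives, with $u=j\epsilon$,
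$$
\Phi_j=\frac{2}{(1-u)(2-u)}\Big[-uN_1\bar I+\frac{2(1-2\epsilon)N_2\,\mathcal G}{(1-u)(2-u)(\eta-u)(1+\eta-u)}\Big], \tag{3}
$$
$$
\begin{aligned}
N_1&=2-3\epsilon-\epsilon^2+\epsilon(2+\epsilon)u-\epsilon u^2,\\
N_2&=2(1+\epsilon)(3-2\epsilon)-(4+11\epsilon-7\epsilon^2)u+\epsilon(8-3\epsilon)u^2-\epsilon u^3,\\
\mathcal G&=\frac{\Gamma(1-2\epsilon)^2\Gamma(1+u)\Gamma(1-u+\epsilon)}{\Gamma(\eta)^2\Gamma(1+\epsilon)^2\Gamma(\eta-u)\Gamma(1+u-2\epsilon)}.
\end{aligned}
$$
Here $P_\epsilon^2\bar I/(1-2\epsilon)$ is the two-loop massless propagator integral with central index $1+u-2\epsilon$. With $\tau=(j-2)(j+1)$, its expansion is [14]
$$
\begin{aligned}
\bar I={}&6\zeta_3+9\zeta_4\epsilon+(42+15\tau)\zeta_5\epsilon^2+\big[(90+\tfrac{75}2\tau)\zeta_6-(18+15\tau)\zeta_3^2\big]\epsilon^3\\
&+\big[(294+\tfrac{741}4\tau+\tfrac{189}8\tau^2)\zeta_7-(54+45\tau)\zeta_3\zeta_4\big]\epsilon^4+\dots
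\end{aligned} \tag{4}
$$

### Two gluons

Let the two gluons have indices $\alpha=\eta+u$ and $\beta=\eta+v$. We write the sum of all abelian two-loop diagrams with these distinguishable gluons as $f(u)f(v)+W(u,v)$. We abbreviate
$$
s=u+v,\quad w=uv,\quad \lambda=\eta+s,\quad \rho=\eta-s,\quad \kappa=2\eta-s,\quad D=(\eta-u)(\eta-v).
$$
The symbol Sym adds to an expression its image under $u\leftrightarrow v$. Quantities with subscript $u$ follow from those with subscript $v$ by the same exchange.

Three types of functions occur. The first are ratios of Gamma functions:
$$
G=\frac{\Gamma(1-u)\Gamma(1-v)\Gamma(1-s)\Gamma(1+s)\Gamma(\lambda)}{\Gamma(\alpha)\Gamma(\beta)\Gamma(\rho)},\qquad
\mathcal R(x)=\frac{\Gamma(x+s)\Gamma(x-u)\Gamma(x-v)}{\Gamma(x-s)\Gamma(x+u)\Gamma(x+v)},
$$
$$
r_v(x)=\frac{\Gamma(x)\Gamma(x+u)}{\Gamma(x+s)\Gamma(x-v)},\qquad \sigma_v(x)=\frac{1-r_v(x)}{sv}. \tag{5}
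$$
An omitted argument means $x=\eta$.

The second are single sums. With $\varphi=[\psi(1)-\psi(1-s)]/s$ and $x$ running over $\eta,\eta+1,\dots$, we define
$$
Y(c_1,c_2,c_3)=\sum_{j\ge1}\frac{(1+c_1)_{j-1}}{(1+c_2)_j\,(j+c_3)},\qquad y_v=r_v\,Y(s,v-\epsilon,v), \tag{6}
$$
$$
\mathcal K=\frac{\varphi}{\mathcal R}+\sum_x\frac{\mathcal R(x)}{\mathcal R}\Big[\frac1{(x+u)(x+v)}+\operatorname{Sym}\frac{v\sigma_v(x)}{x+v}\Big]+\frac{1-1/\mathcal R}{s^2}-\frac{u\sigma_u+v\sigma_v}{s}. \tag{7}
$$

The third are Mellin–Barnes (MB) integrals from the non-planar diagram. With $z=z_1+z_2$ and $\Lambda=\lambda+z$,
$$
\langle h\rangle=\int\frac{dz_1dz_2}{(2\pi i)^2}\,h\;\frac{\omega_\alpha(z_1)\,\omega_\beta(z_2)}{\Gamma(1-s)^2\Gamma(1+s)\Gamma(\lambda)}\,\frac{\Gamma(\Lambda)\Gamma(1+s+z)}{\Gamma(\alpha+1+z)\Gamma(\beta+1+z)}, \tag{8}
$$
where $\omega_\alpha(z)=\Gamma(-z)\Gamma(1+z)\Gamma(-s-z)\Gamma(\alpha+z)$. For small $\epsilon,u,v$ the contours are $\operatorname{Re}z_i=-1/3$, so these integrals are analytic at the origin. We set
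$$
m_2=\langle\eta\Lambda-w\rangle,\qquad m_3=(\kappa-1)\langle1\rangle,\qquad
\mathcal T=\frac{s(\mathcal K-m_2)+uy_v+vy_u}{w}. \tag{9}
$$

The diagrams are evaluated in appendix A. With $g_v=\eta/(1+\eta-v)$ and $\chi=1-2\epsilon-\epsilon\rho$, their sum gives
$$
\boxed{\begin{aligned}
W=\frac{8\eta G}{\rho}\Big\{&\frac{1-s}{s}\Big[\mathcal T+\operatorname{Sym}\Big(\frac2{\eta-v}-g_v\Big)y_v\Big]-\frac{\epsilon(1+\rho)}D\,\mathcal K\\
&+\frac{\eta-\epsilon^2}{\kappa}\langle\Lambda\rangle-\Big(1-s+\frac{\rho\chi}\kappa\Big)\langle1\rangle\\
&+\operatorname{Sym}\frac{\sigma_v}{\eta-v}\Big(vg_v-\frac\chi\kappa\Big)+\frac{1+2\eta-(\kappa+1)(g_u+g_v)}{sD}\Big\}.
\end{aligned}} \tag{10}
$$
The numerator of $\mathcal T$ vanishes at $w=0$ (appendix B), and $sW$ is analytic at $\epsilon=u=v=0$.

### Result

In class 1, a $j$-loop polarization can occupy $n-j$ positions along the chain. In class 2, the identical gluons require a factor $1/2$. Hence, for every $n\ge2$, the $n$-loop coefficient of $C_F^2b_0^{n-2}$ in $\ln(\mathcal F_b/y_0)$ is
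$$
\boxed{\ell_n=e^{n\gamma\epsilon}\Big(\frac\delta\epsilon\Big)^{n-2}\Big[P_\epsilon f(n\epsilon)\sum_{j=2}^{n-1}\frac{n-j}{j}\Phi_j+\frac12\sum_{j=1}^{n-1}W\big(j\epsilon,(n-j)\epsilon\big)\Big],} \tag{11}
$$
and
$$
F_b^{(n)}\Big|_{C_F^2n_f^{n-2}}=\Big(-\frac23\Big)^{n-2}\Big[\ell_n+\frac12\sum_{j=1}^{n-1}f_jf_{n-j}\Big]. \tag{12}
$$

## III. The $Hb\bar b$ form factor at five loops

The five-loop finite part requires $sW$ through fourth order in $\epsilon,u,v$. Table I lists the non-trivial Taylor coefficients, which are derived in appendix B.

**Table I.** The columns give the transcendental weight. Entries of weight 2, 3 and 4 multiply $\zeta_2$, $\zeta_3$ and $\zeta_4$. Entries of weight 5, 6 and 7 multiply $(\zeta_5,\zeta_2\zeta_3)$, $(\zeta_6,\zeta_3^2)$ and $(\zeta_7,\zeta_2\zeta_5,\zeta_3\zeta_4)$. Each monomial is completed by a power of $\epsilon$, so that its degree in $\epsilon,u,v$ is the weight minus 2 for $m_2$ and $\mathcal K$, and the weight minus 3 for $m_3$ and $\mathcal T$. The $w^0$ terms of $\mathcal K$ follow from eq. (B3). Weight 7 of $m_3$ is not needed.

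| | | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $m_2$ | $1$ | 2 | 2 | 3 | (4, 0) | (5, 0) | (6, 0, 0) |
| | $s$ | | 3 | 17/4 | (11/2, 1) | (121/12, 1) | (11, 1, 3) |
| | $s^2$ | | | 2 | (4, 0) | (10, 0) | (20, 0, 0) |
| | $w$ | | | −21/2 | (−21, −8) | (−71, −9) | (−94, −16, −30) |
| | $s^3$ | | | | (15/2, −3) | (425/48, −3) | (419/16, 1/2, −39/4) |
| | $sw$ | | | | (−20, 5) | (−925/24, −4) | (−231/2, −1, −7/2) |
| | $s^4$ | | | | | (2, 0) | (6, 0, 0) |
| | $s^2w$ | | | | | (−803/48, 0) | (−643/8, −13/2, 7/4) |
| | $w^2$ | | | | | (31/2, −1) | (50, 16, 2) |
| | $s^5$ | | | | | | (189/16, −15/2, 9/4) |
| | $s^3w$ | | | | | | (−455/8, 63/2, −19/2) |
| | $sw^2$ | | | | | | (175/4, −25, 7) |
| $\mathcal K$ | $w$ | | | −5/2 | (−9, 0) | (−20, −1) | (−34, 0, −6) |
| | $sw$ | | | | (−9, 7) | (107/24, 5) | (−155/8, 11, 35/2) |
| | $s^2w$ | | | | | (−107/48, 4) | (−189/16, −1/2, 29/2) |
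| | $w^2$ | | | | | (7/2, −1) | (20, 0, −6) |
| | $s^3w$ | | | | | | (−423/16, 47/2, −23/4) |
| | $sw^2$ | | | | | | (20, −11, −13/2) |
| $m_3$ | $1$ | | 6 | 9 | (7, 0) | (5/2, −5) | |
| | $s$ | | | 1/2 | (−13/2, −1) | (−189/8, −7) | |
| | $s^2$ | | | | (25/2, −5) | (187/16, −6) | |
| | $w$ | | | | (−20, 6) | (−355/12, −2) | |
| | $s^3$ | | | | | (−1/16, 0) | |
| | $sw$ | | | | | (−71/24, 7/2) | |
| $\mathcal T$ | $1$ | | −6 | −29/2 | (−23, −2) | (−241/6, −2) | (−52, −2, −6) |
| | $s$ | | | 7/4 | (1, 1) | (101/48, 3/2) | (−51/16, 2, 17/4) |
| | $s^2$ | | | | (0, 5) | (219/16, 13) | (69/16, 31/2, 131/4) |
| | $w$ | | | | (15, 0) | (617/12, 3) | (871/8, 4, 25) |
| | $s^3$ | | | | | (85/16, 11/2) | (633/16, −17/2, 75/4) |
| | $sw$ | | | | | (331/48, −9) | (51/16, 17, −137/4) |
| | $s^4$ | | | | | | (231/16, −3, 13/4) |
| | $s^2w$ | | | | | | (77/4, 13/2, −33/2) |
| | $w^2$ | | | | | | (−189/8, 0, 0) |

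Inserting $(u,v)=(\epsilon,4\epsilon)$ and $(2\epsilon,3\epsilon)$ into eqs. (10)–(12), we find
$$
\begin{aligned}
F_b^{(5)}\Big|_{C_F^2n_f^3}={}&-\frac{26}{243\epsilon^7}-\frac{130}{243\epsilon^6}-\frac1{\epsilon^5}\Big(\tfrac{215}{243}\zeta_2+\tfrac{41068}{18225}\Big)
+\frac1{\epsilon^4}\Big(\tfrac{128026}{18225}\zeta_3-\tfrac{8831}{1215}\zeta_2-\tfrac{1345786}{164025}\Big)\\
&+\frac1{\epsilon^3}\Big(-\tfrac{373981}{121500}\zeta_2^2+\tfrac{273178}{3645}\zeta_3-\tfrac{31954}{729}\zeta_2-\tfrac{186349}{6561}\Big)\\
&+\frac1{\epsilon^2}\Big(-\tfrac{235006}{6075}\zeta_5-\tfrac{95317}{3645}\zeta_3\zeta_2-\tfrac{640093}{24300}\zeta_2^2+\tfrac{32820332}{54675}\zeta_3-\tfrac{1459135}{6561}\zeta_2-\tfrac{102673457}{984150}\Big)\\
&+\frac1\epsilon\Big(-\tfrac{63738133}{54675}\zeta_3^2-\tfrac{102267047}{340200}\zeta_2^3+\tfrac{1508546}{1215}\zeta_5-\tfrac{293417}{3645}\zeta_3\zeta_2-\tfrac{13670371}{182250}\zeta_2^2\\
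&\qquad+\tfrac{449025586}{98415}\zeta_3-\tfrac{71135203}{65610}\zeta_2-\tfrac{1606823233}{3542940}\Big)\\
&-\tfrac{647469422}{42525}\zeta_7+\tfrac{232663}{1215}\zeta_5\zeta_2-\tfrac{850164379}{364500}\zeta_3\zeta_2^2-\tfrac{21620561}{2187}\zeta_3^2-\tfrac{529359427}{340200}\zeta_2^3\\
&+\tfrac{10892380}{729}\zeta_5-\tfrac{1612646}{10935}\zeta_3\zeta_2+\tfrac{479334959}{656100}\zeta_2^2+\tfrac{3341814697}{98415}\zeta_3\\
&-\tfrac{2123429063}{393660}\zeta_2-\tfrac{1886182769}{787320}+\mathcal O(\epsilon).
\end{aligned} \tag{13}
$$

No published form factor enters eq. (10) or Table I, so the following checks are independent.

- For $n=2$, eq. (12) reproduces the $C_F^2$ term of ref. [2] through $\epsilon^2$. For $n=3$ it reproduces their $C_F^2n_f$ term through $\epsilon^0$.
- For $n=4$, it reproduces the $C_F^2n_f^2$ term of refs. [3,4], from $1/\epsilon^6$ through the finite part.
- For $n=3$, the weight-7 part at order $\epsilon^2$ is $-\frac{294430}{63}\zeta_7+\frac{953}{15}\zeta_5\zeta_2-\frac{172799}{180}\zeta_3\zeta_2^2$. It equals that of the vector form factor [15], continuing the known coincidence of the highest-weight terms. This tests the last column of Table I.

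A check on the five-loop poles follows in the next section.

## IV. UV renormalization and IR subtraction

We renormalize the coupling in the $\overline{\rm MS}$ scheme at $\mu^2=-q^2$. The terms of the $\beta$ function that matter here are
$$
\beta(a)=-a^2\big[b_0+C_F\big(3b_0a+\tfrac{11}4b_0^2a^2-\tfrac{77}{36}b_0^3a^3\big)\big].
$$
The coefficient of $a^5C_F^2b_0^3$ in $\ln(\mathcal F_b/y_0)$ then becomes
$$
\ell_5^{\rm ren}=\ell_5-\frac{4\ell_4}\epsilon+\frac{6\ell_3}{\epsilon^2}-\frac{4\ell_2}{\epsilon^3}-\frac{9f_3}{2\epsilon}+\Big(\frac{10}{\epsilon^2}-\frac{11}{6\epsilon}\Big)f_2-\Big(\frac{23}{4\epsilon^3}-\frac{55}{24\epsilon^2}-\frac{77}{144\epsilon}\Big)f_1. \tag{14}
$$
This requires the four-loop term through $\mathcal O(\epsilon)$, one order beyond ref. [4]. Equation (11) supplies it, and we obtain
$$
\begin{aligned}
\ell_5^{\rm ren}={}&\frac{173}{25\epsilon^5}+\frac1{\epsilon^4}\Big(\tfrac{214}{25}\zeta_3-\tfrac{12}5\zeta_2-\tfrac{587}{50}\Big)+\frac1{\epsilon^3}\Big(\tfrac{431}{25}\zeta_4-\tfrac{344}{15}\zeta_3-\zeta_2-\tfrac{281}{36}\Big)\\
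&+\frac1{\epsilon^2}\Big(\tfrac{698}{25}\zeta_5-\tfrac{28}5\zeta_3\zeta_2-\tfrac{736}{15}\zeta_4+\tfrac{2194}{225}\zeta_3+\tfrac{253}{12}\zeta_2+\tfrac{7129}{2700}\Big)\\
&+\frac1\epsilon\Big(\tfrac{446}{25}\zeta_3^2+\tfrac{829}{30}\zeta_6-\tfrac{1264}{15}\zeta_5+\tfrac{136}{15}\zeta_3\zeta_2+\tfrac{11977}{450}\zeta_4+\tfrac{1553}{270}\zeta_3-\tfrac{172}{15}\zeta_2+\tfrac{275843}{12960}\Big)\\
&+\tfrac{43943}{25}\zeta_7+\tfrac{816}5\zeta_5\zeta_2+\tfrac{19068}{25}\zeta_3\zeta_4+\tfrac{3424}3\zeta_3^2+\tfrac{201697}{90}\zeta_6-\tfrac{156086}{45}\zeta_5\\
&-\tfrac{16619}{90}\zeta_3\zeta_2+\tfrac{915863}{1080}\zeta_4-\tfrac{3418607}{810}\zeta_3-\tfrac{523457}{1440}\zeta_2-\tfrac{29608931}{38880}+\mathcal O(\epsilon).
\end{aligned} \tag{15}
$$

The remaining poles must be those of $\ln Z_q-\ln Z_m$, where $Z_q$ is the IR factor and $Z_m$ renormalizes the Yukawa coupling [4,16]:
$$
\ln\frac{Z_q}{Z_m}=-\frac12\int_0^a\frac{da'}{\epsilon a'-\beta(a')}\Big[\tilde\gamma(a')+\int_0^{a'}\frac{da''\,\Gamma^q(a'')}{\epsilon a''-\beta(a'')}\Big],\qquad\tilde\gamma=\gamma^q+2\gamma^m. \tag{16}
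$$
We insert the four-loop anomalous dimensions collected in ref. [4] and the five-loop cusp term [11,12]
$$
\Gamma_5^q\big|_{C_F^2b_0^3}=-96\zeta_5+240\zeta_4-\tfrac{466}3\zeta_3-\tfrac{15211}{216}.
$$
All poles from $1/\epsilon^5$ to $1/\epsilon^2$ agree with eq. (15). The simple pole determines the $C_F^2b_0^3$ term of $\tilde\gamma_5$, which is $-10$ times the coefficient of $1/\epsilon$.

## V. Hard matching coefficient in SCET

The matching coefficient $C^b=1+\sum_na^nC_n^b$ is obtained by dropping the poles of the renormalized logarithm and exponentiating. Let $c_j$ be the $C_Fn_f^{j-1}$ constant in $C_j^b$, as given in ref. [4]. At $\mu^2=-q^2$, the five-loop term is $-\frac8{27}$ times the finite part of eq. (15), plus $c_1c_4+c_2c_3$:
$$
\begin{aligned}
C_5^b\Big|_{C_F^2n_f^3}={}&-\tfrac{351544}{675}\zeta_7-\tfrac{6634}{135}\zeta_5\zeta_2-\tfrac{2741692}{30375}\zeta_3\zeta_2^2-\tfrac{739984}{2187}\zeta_3^2-\tfrac{6315004}{42525}\zeta_2^3\\
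&+\tfrac{1250596}{1215}\zeta_5+\tfrac{577834}{10935}\zeta_3\zeta_2-\tfrac{6059528}{54675}\zeta_2^2+\tfrac{368596256}{295245}\zeta_3\\
&+\tfrac{114633011}{1180980}\zeta_2+\tfrac{2385681011}{10628820}\;\approx\;704.3 .
\end{aligned} \tag{17}
$$
The dependence on $L=\ln[(-q^2-i0)/\mu^2]$ follows from $d\ln C^b/d\ln\mu=\Gamma^qL-\tilde\gamma$, with the five-loop coefficients of section IV.

## VI. Conclusions

Equations (10)–(12) give the $C_F^2n_f^{\,n-2}$ part of the $Hb\bar b$ form factor for all $n$ and all $\epsilon$. In massless QED this is the complete next-to-leading term of the large-$n_f$ expansion. The explicit five-loop results are the bare form factor (13) and the matching constant (17). They provide a benchmark for a future calculation of the remaining five-loop color structures.

## Appendix A: The two-gluon diagrams

We use Euclidean momenta with $p^2=p'^2=0$ and $(p-p')^2=1$, and write $\int_k=\int d^dk/\pi^{d/2}$, $\hat k=k\cdot\gamma$ and $\bar x=1-x$. The gluons carry momenta $k,l$ and indices $\alpha,\beta$. We set $a=p+k$, $a'=p'+k$, $c=a+l$, $c'=a'+l$, and denote their squares by capital letters. All formulas are understood by analytic continuation in $\epsilon,u,v$.

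With $\nu=\nu_0+\nu_1+\nu_2$, the basic integral is
$$
\int_k\frac1{(k^2)^{\nu_0}A^{\nu_1}A'^{\nu_2}}=\frac{\Gamma(\frac d2-\nu_0-\nu_1)\Gamma(\frac d2-\nu_0-\nu_2)\Gamma(\nu-\frac d2)}{\Gamma(\nu_1)\Gamma(\nu_2)\Gamma(d-\nu)}. \tag{A1}
$$
Between the spinors, $\gamma^\mu\hat a'\hat a\gamma_\mu=2(A+A'-1)-2\epsilon k^2$. Hence
$$
\int_k\frac{\gamma^\mu\hat a'\hat a\gamma_\mu\,A^{z_1}A'^{z_2}}{(k^2)^\alpha AA'}=\frac{\Gamma(z_1-u)\Gamma(z_2-u)\Gamma(u-z)\,\big[d\,z_1z_2-2\eta(1-u)(u-z)\big]}{\Gamma(1-z_1)\Gamma(1-z_2)\Gamma(1+\eta-u+z)}. \tag{A2}
$$
At $z_1=z_2=0$ this is eq. (2).

### 1. Vertex and self-energy insertions

Let $R=k+yp$ and $E_\mu=2p_\mu\hat k-2p\cdot k\,\gamma_\mu$. The correction to the quark-gluon vertex on the leg $p$ is
$$
\frac{\Gamma(1+v)\Gamma(1-v)\Gamma(1+\eta)}{\Gamma(\beta)\Gamma(2+\eta-v)}\int_0^1\frac{dy\,y^{\beta-1}}{(R^2)^{1+v}}\Big\{4\eta R_\mu\hat k+\frac{2\eta(\eta-v)}vR^2\gamma_\mu+\frac{2(1+\eta-v)}v\,yE_\mu\Big\}.
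$$
The self-energy adds $-2\eta A^{-v}\gamma_\mu/v$ times the same Gamma functions. Using $A^{-v}=\int_0^1dy\,\partial_y[y^\beta(R^2)^{-v}]$, the combined braces take the transverse form
$$
4\eta(k_\mu\hat k-k^2\gamma_\mu)+\frac2v(1+\eta-\epsilon v)\,yE_\mu .
$$
After contraction with $\gamma^\mu\hat a'\hat a$ and removal of scaleless terms, they become
$$
k^2\Big[8\eta(1-A+\epsilon k^2)-\frac4v(1+\eta-\epsilon v)\,y\,(1-\epsilon A+\epsilon k^2)\Big].
$$

We combine $R^2$ with $A$ and apply eq. (A1). Let $h=\int_0^1dt\,t^v(1-t\bar y)^{-1-s}$. In units of $\eta Gr_v/[s\rho(\eta-v)(1+\eta-v)]$, the terms in the square bracket integrate as
$$
1\to-\rho h,\qquad A\to y^{-s},\qquad k^2\to y^{-s}-sh.
$$
Expanding in $\bar y$ gives $\int y^{\beta-1}h\,dy=Y(s,v-\epsilon,v)$. The equation $(1+v-\bar y\partial_y)h=y^{-1-s}$ then gives $\eta\int y^\beta h\,dy=\beta Y-1/(\eta-u)$. The two diagrams sum to
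$$
V=\frac{4\eta G}{sv\rho(\eta-v)(1+\eta-v)}\Big\{(1-s)\big[\eta(1+\eta)+\epsilon v(1+\eta-v)\big]y_v-\frac{2\eta^2v+(1-s)(1+\eta-\epsilon v)}{\eta-u}\,r_v\Big\}. \tag{A3}
$$

### 2. Planar ladder

Write $\int_l\{1,\hat c'\hat c\}/[(l^2)^\beta CC']=\{J,\ \Delta+J_0\hat a'\hat a\}$. As in ref. [17], we represent these triangles by MB integrals with the measure
$$
\frac{\Gamma(\beta+z)\Gamma(v+z)}{\Gamma(\beta)\Gamma(1+\eta-v)}\,A^{z_1}A'^{z_2}\prod_{i=1,2}\Gamma(-z_i)\Gamma(-v-z_i)\frac{dz_i}{2\pi i}.
$$
The weights for $J$, $J_0$ and $\Delta$ are $(\eta-v)(v+z)$, $(\beta+z)(v+z)$ and $(v+z_1)(v+z_2)$.

We split the last weight as $v(v+z)+z_1z_2$, each term on the contour separating its own left and right poles. This adds the residues at $(z_1,z_2)=(-v,0)$ and $(0,-v)$. They equal the bubbles $B=\int_l1/[(l^2)^\beta C]$ and $B'$.

The inner vertex is $2(B+B'-J)-2\epsilon(\Delta+J_0\hat a'\hat a)$, and we integrate over $k$ with eqs. (A1) and (A2). Terms without the denominator $z_1z_2$ follow from Barnes' first and second lemmas. For this, one writes $z_1z_2=(z_1-u)(z_2-u)-u(u-z)$ and combines the first piece with the $J_0$ term. The ladder is
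$$
\mathcal P=\frac{4\eta}{\eta-v}\Big\{\eta(1-u)(1-v)\mathcal L[1]-\frac{2\eta(1-u)Gr_v}{ws\rho}+\frac{G}{s^2}\Big[\frac{(1+\eta)(1-v)}{u\alpha}-\frac{\epsilon(1-s)}{v\rho}\Big]\Big\},
$$
$$
\mathcal L[h]=\int\frac{h\;\Gamma(\beta+z)\Gamma(1+v+z)\Gamma(1+u-z)}{\Gamma(\beta)\Gamma(\eta-v)\Gamma(1+\eta-u+z)}\prod_i\frac{\Gamma(-v-z_i)\Gamma(z_i-u)}{z_i}\frac{dz_i}{2\pi i}.
$$

The scalar ladder is $\mathcal L_0=\mathcal L[\eta-u+z]$. With the line $A'$ removed, its MB form equals $\frac12\mathcal L[z]-G/(us^2\alpha)$. Feynman parameters instead reduce that integral to $\sum_j(1+s)_j/[j!(j+\alpha)(j+\lambda)]$, and partial fractions give the value $G\sigma_v/(us)$. Thus
$$
\mathcal L[z]=\frac{2G}{us}\Big(\sigma_v+\frac1{s\alpha}\Big).
$$

We determine $\mathcal L_0$ by a dimensional recurrence [18], taken here at fixed $u$ and $v$. Under $\eta\to\eta+1$, the MB integrand shows that $\mathcal L_0/(P_uP_v)$ changes by $-s\mathcal L[z]/(\beta P_uP_v)$. For $\eta\to\infty$ it tends to $\Theta\mathcal B/(ws)$, where $\Theta=G/(P_uP_v\mathcal R)$ is independent of $\eta$ and
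$$
\mathcal B=-\frac{(1+s)\Gamma(-s)}{\Gamma(-u)\Gamma(-v)}\int_0^1dx\,x^u\bar x^v\Big(\int_0^xdt\,t^{-u-1}\bar t^{\,-v-1}\Big)^2 .
$$

Integration by parts gives $\mathcal B(v-1)-\mathcal B(v)=1/v+1/s$. For $\operatorname{Re}u<-1$, $\mathcal B$ is holomorphic and polynomially bounded in $|\operatorname{Re}v|<1$, and it vanishes at $v=0$. An entire periodic function of polynomial growth is constant. Therefore
$$
\mathcal B=\psi(1)+\psi(-u)-\psi(1+v)-\psi(-s).
$$
Summing the recurrence and using $1/\Theta=\pi w(\cot\pi u+\cot\pi v)/s$ produces $\mathcal K$ of eq. (7):
$$
\begin{aligned}
\operatorname{Sym}\mathcal P-f(u)f(v)={}&\frac{8\eta^2(1-u)(1-v)G}{wD}\Big(\mathcal K-\frac1{s^2}\Big)\\
&-\operatorname{Sym}\frac{4\eta G}{s(\eta-v)}\Big[\frac{2\eta(1-u)r_v}{w\rho}+\frac{\epsilon(1-v)}{su(\eta-u)}+\frac{\epsilon(1-s)}{sv\rho}\Big].
\end{aligned} \tag{A4}
$$

### 3. Crossed ladder

The numerator is $\gamma^\nu(\hat p'+\hat l)\gamma^\mu\hat c'\hat c\gamma_\nu\hat a\gamma_\mu$. We combine each gluon with its adjacent outer quark line. This gives the momenta $k_x=k+xp$ and $l_y=l+yp'$, with weight $\bar x^{\alpha-1}\bar y^{\beta-1}$. The Dirac equation turns $\hat a\gamma_\mu$ into $\hat k_x\gamma_\mu+2\bar xp_\mu$, and similarly on the other side.

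At fixed $k+l$ the remaining loop is a bubble. Put $\xi=xp+yp'$, $\partial=\partial/\partial\xi$ and $\phi_j=(\lambda)_j[(k+l+\xi)^2]^{-\lambda-j}$. In units of $\Gamma(1-u)\Gamma(1-v)\Gamma(\lambda)/[\Gamma(1-s)\Gamma(\alpha)\Gamma(\beta)]$, the bubble gives
$$
l_y^\mu k_x^\nu\to\frac{\partial^\mu\partial^\nu\phi_{-1}}{4(1-s)},\qquad l_y^\mu\to\frac{\partial^\mu\phi_0}{2u},\qquad k_x^\mu\to\frac{\partial^\mu\phi_0}{2v},\qquad1\to-\frac{\partial^2\phi_0}{4w},
$$
where $\partial^2\phi_{-1}=4(s-1)\phi_0$.

The last integral is the triangle of section A.2 with $v\to s$, $a\to p-\xi$ and $a'\to p'-\xi$, so that $A=\bar xy$ and $A'=x\bar y$. Its scalar part is $J_g=(B+B'-J)/2$. Its remaining part, $J_0[\hat a',\hat a]/2$, has no curl in $\xi$, because $J_0$ depends only on $A$ and $A'$. With $U=J_g-(1-x-y)J_0/2$, the four terms above reduce to
$$
4\Big\{-(1+\epsilon\eta)U+\frac{\bar x}u(\partial_xU+\eta^2J_0)+\frac{\bar y}v(\partial_yU+\eta^2J_0)+\frac{\bar x\bar y}w(\eta\mathcal D-\partial_x\partial_y)U\Big\}.
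$$
Here $\mathcal D=\partial_A+\partial_{A'}$ acts on $J_g$ and $J_0$. With $z$ standing for $A\partial_A+A'\partial_{A'}$,
$$
\bar x\bar y\,\mathcal DU=(z+\bar x\partial_x+\bar y\partial_y)U-\tfrac12(\bar x+\bar y)J_0 .
$$

On integrating by parts in $x$ and $y$, the boundary terms cancel except at $x=y=0$. This corner, the bubbles and the triangles give, respectively,
$$
\mathcal X=\frac{4\eta G}{w\rho}\Big\{\frac1{s^2}+\frac{(\eta-\epsilon w)(r_u+r_v)}{2sD}+\langle Q\rangle\Big\}, \tag{A5}
$$
$$
Q=-\tfrac12(\Lambda-\epsilon w)(\rho-\Lambda+x_1+x_2)+\eta(vx_1+ux_2)-\tfrac12(x_1+x_2).
$$
Here $X_1=\alpha+z_1$, $X_2=\beta+z_2$, $x_1=\Lambda X_1/(\Lambda+1-v)$ and $x_2=\Lambda X_2/(\Lambda+1-u)$.

Contour shifts by $(1,0)$ and $(1,-1)$ in eq. (8) give, for a weight $h(X_1,X_2)$,
$$
\big\langle(\Lambda+\epsilon)x_1h(X_1+1,X_2)-(X_1-\eta+v)(\Lambda-u)h\big\rangle=\Sigma_v[h(\alpha,\Lambda-u)], \tag{A6}
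$$
$$
\begin{aligned}
\big\langle X_2(X_1-\eta+v)h(X_1,X_2+1)&-X_1(X_2-\eta+u)h(X_1+1,X_2)\big\rangle\\
&=\Sigma_u[h(\Lambda+1-v,\beta)]-\Sigma_v[h(\alpha,\Lambda+1-u)].
\end{aligned} \tag{A7}
$$
The right-hand sides are the residues at $z_i=0$:
$$
\Sigma_v[h]=\frac{\Gamma(\alpha)}{s\Gamma(\lambda)}\sum_{j\ge0}\big[t(j-s)-t(j)\big],\qquad t(z)=\frac{h(\Lambda)\,\Gamma(\Lambda)}{\Gamma(\alpha+1+z)}.
$$
For polynomial $h$ the sum telescopes. In particular, $\Sigma_v[1]=\sigma_v$ and $\Sigma_v[\Lambda]=(1+\eta v\sigma_v)/(1+v)$.

Taking $h=1$ gives
$$
\kappa\langle X_1\rangle=(\eta-v)\langle\Lambda+\eta\rangle+\sigma_u-\sigma_v,\qquad\langle x_1\rangle=\langle\Lambda-u\rangle+\frac{u\langle X_1\rangle-\sigma_v}{\eta-v}. \tag{A8}
$$
Together with $\Lambda x_1=\Lambda X_1-(1-v)x_1$ and $X_1+X_2=\Lambda+\eta$, this yields
$$
\langle Q\rangle=\Big[\frac{w(\eta-\epsilon^2)}\kappa-\eta(1-s)\Big]\langle\Lambda\rangle-\frac{w\rho\chi}\kappa\langle1\rangle+\operatorname{Sym}\frac{v(1-2\epsilon+\epsilon u)\,[u\sigma_u-(2\eta-v)\sigma_v]}{2\kappa(\eta-v)}. \tag{A9}
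$$

The total is $W=\operatorname{Sym}(\mathcal P+2V)+2\mathcal X-f(u)f(v)$. Substituting $r_v=1-sv\sigma_v$ gives eq. (10).

## Appendix B: Taylor expansions

The sums (6) and (7) expand directly into multiple zeta values, using
$$
r_v(x)=\prod_{j\ge0}\Big[1-\frac{sv}{(x+j)(x+j+u)}\Big]
$$
and the standard reductions through weight 7 [19]. We fix $m_2$ and $m_3$ from special values of their parameters, as Kazakov did for the propagator integral [14].

Let a superscript $+$ denote $\eta\to\eta+1$ at fixed $u,v$. Equation (8) gives $\lambda\langle\Lambda-u\rangle^+=\langle x_1X_2\rangle$ and its mirror image. We reduce these using eq. (A6) with $h=X_2$ and $h=\Lambda-v$, and eq. (A7) with linear $h$. With $M=m_2+\epsilon m_3$, the result is
$$
\lambda(m_2^+-m_2)=\frac{ws}\kappa\langle\Lambda+3\eta-s\rangle-\frac\eta D+\operatorname{Sym}\,\eta v\sigma_v\Big[\frac{2u}{\kappa(\eta-u)}-\frac1{\eta-v}\Big], \tag{B1}
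$$
$$
\lambda M^+=-\frac{D\rho}\kappa\langle\Lambda+\eta\rangle+\eta\operatorname{Sym}\Big(1+\frac{\eta-v}\kappa\Big)\sigma_v . \tag{B2}
$$
We also define $M'=m_2-(s-\epsilon)m_3$. Six special cases reduce to single sums.

**(i) $ws=0$.** For $\eta\to\infty$, Stirling's formula gives $m_2\to\int_0^1\!\int_0^1dx\,dy\,(1-xy)^{-1-s}=\varphi$. Equation (B1) can then be summed. At $u=0$ it gives
$$
m_2=\varphi+\sum_x\frac{1+xs\,\sigma_v(x)}{x^2-s^2}=\mathcal K+\sum_x\frac1{x(x-s)}=\mathcal K+y_u . \tag{B3}
$$
The second equality uses $\sigma_v(x)-\sigma_v(x+1)=[1-s^2\sigma_v(x)]/(x^2-s^2)$. This shows that $\mathcal T$ is regular at $w=0$.

**(ii) $s=-\epsilon$.** For $\rho\to0$, the MB integral in eq. (B2) contributes only through the pinch at $z_1=z_2=-s$. Hence
$$
M=\frac{u\sigma_v+v\sigma_u}s+\frac1{s^2}\Big[1-\frac{\Gamma(1+s)\Gamma(1-s)\Gamma(1+u)\Gamma(1+v)}{\Gamma(1+2s)\Gamma(1-u)\Gamma(1-v)}\Big].
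$$

**(iii) $u=-\epsilon$.** Here $M=\eta\langle\Lambda+\epsilon\rangle$ and $\omega_\beta$ is periodic. Inverting the Mellin transforms gives
$$
M=\frac{\eta\,\Gamma(\alpha)}{\Gamma(\lambda)\Gamma(\rho)}\int_0^1dt\,t^{-\epsilon}\bar t^{\,\epsilon-2}\,\frac{t^{-s}-1}s\int_t^1dx\,x^{s-1}\bar x^{-s-2\epsilon}.
$$
One integration by parts turns this into
$$
M=\sigma_v+r_v\sum_{j\ge1}\frac{(1+2u)_{j-1}(1-v)_{j-1}}{(1+u-v)_j^2}.
$$

**(iv) $u=v=-\epsilon$.** Both functions $\omega$ are periodic. Closing the contours gives
$$
m_3=\frac{\Gamma(1-2\epsilon)}{4\epsilon^2\Gamma(1-3\epsilon)}\sum_{j\ge1}j\,\big[t_j-2t_{j+2\epsilon}+t_{j+4\epsilon}\big],\qquad t_j=\frac{\Gamma(j-3\epsilon)}{(j-2\epsilon)\Gamma(j+1-2\epsilon)}.
$$

**(v) $u=\epsilon$.** Add eq. (A6) with $h=(\Lambda-v)/(\Lambda-u)$ to its mirror image with $h=1$:
$$
M'=\sigma_u+\sigma_v-\frac{v-\epsilon}s\big[r_vY(-\epsilon,-s,-2\epsilon)-Y(v,0,v-\epsilon)\big].
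$$

**(vi) $\epsilon=0$.** The Gegenbauer expansion of the four-dimensional triangle gives, with $g(x)=\sum_{j\ge1}(j-1)!\,x^j/(1-s)_j$,
$$
s(1-x-y)J=\frac{g(\bar x)-g(y)}{(\bar xy)^s}+\frac{g(\bar y)-g(x)}{(x\bar y)^s}+\frac\pi{\sin\pi s}\big[(\bar x\bar y)^{-s}-(xy)^{-s}\big].
$$
We integrate this against $\bar x^u\bar y^v$. The right side factorizes. On the left, $\bar x$ becomes the MB weight $(X_1-x_1)/(1-v)$, which eq. (A8) reduces. The result is
$$
M'=\operatorname{Sym}\Big[\sigma_v-\frac{v\,r_v}sY(0,-s,-u)\Big]+\frac1{s^2}\Big[\frac{\Gamma(1-s)^2\Gamma(1+u)\Gamma(1+v)}{\Gamma(1-u)\Gamma(1-v)}-1\Big].
$$

These cases determine Table I uniquely. Both $m_2$ and $m_3$ are analytic and symmetric in $u,v$, hence power series in $\epsilon,s,w$. Case (i) fixes $m_2$ up to $ws\,q$, and we need $q$ through degree two. In degrees 0, 1 and 2 it has one, two and four coefficients.

In each degree there are four linear conditions:

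- Cases (ii) and (v) give $q$ at $(u,v)=(\epsilon,-2\epsilon)$.
- Cases (iii) and (iv) give $q$ at $u=v=-\epsilon$.
- Cases (iii), (v) and (vi) must give the same $m_3$ through first order around $u=\epsilon=0$. This yields two conditions.

In degree two, with subscripts denoting monomials and the weight-7 basis of Table I, the conditions read
$$
\begin{aligned}
q_{\epsilon\epsilon}-q_{\epsilon s}+q_{ss}-2q_w&=(-\tfrac{359}2,\,87,\,-\tfrac{115}4), & q_{ss}&=(-\tfrac{455}8,\,\tfrac{63}2,\,-\tfrac{19}2),\\
q_{\epsilon\epsilon}-2q_{\epsilon s}+4q_{ss}+q_w&=(-\tfrac{277}2,\,113,\,-38), & q_{\epsilon s}-q_w&=(-\tfrac{993}8,\,\tfrac{37}2,\,-\tfrac{21}4).
\end{aligned}
$$
This system is non-singular. The systems in degrees 0 and 1 are overdetermined and consistent. Finally, $m_3$ is linear in $w$ through degree three, so cases (iii) and (v) determine it.
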